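\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\pf}{\noindent {\bf Proof: }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\rk}{{\rm rank}}

\begin{document}
\title{Deciding whether a morphism is $k$-power free}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for every $k\ge 3$ it is decidable whether a morphism is
$k$-power free. No restriction is placed on the morphism or on its alphabets.
\end{abstract}

\section{Introduction}
Let $\Sigma$ and $\Delta$ be finite alphabets. A morphism is called
$k$-power free if it maps every $k$-power free word to a $k$-power free word.
Our subject is the corresponding decision problem:
\begin{quote}
\it Given an integer $k\ge 2$ and a morphism $f:\Sigma^*\to\Delta^*$, decide
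whether $f$ is $k$-power free.
\end{quote}
Such morphisms have been used since Thue \cite{thue}, and Bean, Ehrenfeucht and
McNulty \cite{bem} gave sufficient conditions for general $k$. For $k=2$ the
problem was settled by work of Berstel \cite{berstel} and Crochemore
\cite{crochemore}.

For $k\ge 3$, Leconte \cite{leconte} and Ker\"anen \cite{keranen} treated small
alphabets and other special cases, and Wlazinski \cite{wlaz1} gave a finite
test set for binary $\Sigma$. Leconte \cite{leconte2} also characterized the
morphisms which are $k$-power free for all $k\ge 2$ at once. Richomme and
Wlazinski showed that when $k\ge 3$ and $|\Sigma|\ge 3$ no finite set of words
tests all morphisms \cite{rw1}, and they solved the problem for uniform
morphisms \cite{rw2}. The general problem is posed in \cite{rw2}, and to our
knowledge it has remained open, even for cubes. (It should be distinguished
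from the problem of whether one fixed point is $k$-power free, which Mignosi
and S\'e\'ebold \cite{ms} showed to be decidable.)

We solve the problem for all morphisms and all $k\ge 3$, by computing a bound
on the length of a shortest counterexample. The plan of the proof resembles
the template method in the form given by Currie and Rampersad \cite{cr} for
Abelian powers in fixed points. They pull a power back through the morphism and
keep a bounded record, the template, of how it meets the images of letters.
They then show that a long instance of a template gives rise to a shorter
instance of a template from a finite set. Their descent comes from iterating
the morphism, which we cannot do. Instead we remove the same factor from each
of the $k$ periods, an operation used in \cite{rw2,wlaz2}.

Such a removal may create new $k$-powers, and the main work is to get rid of
these. Here we use an idea familiar from Burnside semigroups (see \cite{dls}):
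for $k\ge 3$ and primitive $y$, replacing $y^k$ by $y^{k-1}$ creates no shorter
$k$-power. The new ingredients are Lemmas~\ref{slack} and~\ref{obstruction},
which deal with powers lying across the ends of the periods, and the choice of
an instance in Section~\ref{decidability}. The only outside result needed is the
theorem of Fine and Wilf.

\section{Preliminaries}
Fix $k\ge 3$. The letters of a word are indexed by consecutive integers,
starting from $0$ unless we say otherwise. We write $Z[i,j)$ for the factor of
$Z$ in positions $i,\ldots,j-1$, and also $Z[I]$ if $I=[i,j)$. The two-sided
infinite word $\cdots yyy\cdots$, with a copy of $y$ starting at $0$, is denoted
by $y^\Z$.

A {\bf $k$-power} is a word $y^k$ with $y\ne\epsilon$, and its {\bf order} is
$|y|$. A word is {\bf $\lambda$-safe} if it contains no $k$-power of order less
than $\lambda$. A $k$-power of order $t$ is {\bf minimal} if it is $t$-safe. We
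use the theorem of Fine and Wilf \cite{fw} in this form: a word with periods $q$
and $t$ and length at least $q+t$ has period $\gcd(q,t)$.

Fix a morphism $f:\Sigma^*\to\Delta^*$. We assume that
\begin{eqnarray}
&&f(a)\ne\epsilon\mbox{ for all }a\in\Sigma,\label{nonerasing}\\
&&f(a)\mbox{ is neither a prefix nor a suffix of }f(b)\mbox{ when }a\ne b.
\label{bifix}
\end{eqnarray}
In Section~\ref{decidability} we see that this loses nothing. These conditions
make $f$ injective. Call the words $f(a)$, $a\in\Sigma$, {\bf blocks}, and put
$$M=\max_{a\in\Sigma}|f(a)|,\qquad S=(2M+1)M,\qquad C=2M+2S,\qquad E=C+S.$$
Throughout, $m$ is an integer with $m\ge (k+1)C$. Its value is chosen later.

\begin{lemma}\label{period}
Let $y$ be a non-empty word of length $t$.
\begin{enumerate}
\item[(a)] If $\lambda\le t$ and $y^k$ is $\lambda$-safe, then $y^\Z$ is
$\lambda$-safe.
\item[(b)] If $y^k$ is minimal and $t\ge m$, then no factor of $y^\Z$ of length
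at least $2t-C$ has a period less than $t$.
\end{enumerate}
\end{lemma}
\pf Suppose that a factor of $y^\Z$ has period $q<t$ and length at least $q+t$.
It then has period $d=\gcd(q,t)$, and it contains a conjugate of $y$. Hence $y$
is a power of a word of length $d$, and $y^k$ contains a $k$-power of order
$d\le q$.

For (a), this shows that a $k$-power of order $q<\lambda$ in $y^\Z$ has length
less than $2t$. It would therefore occur in $y^3$, which is impossible.

For (b), let $Z$ be such a factor, with period $q<t$. The first paragraph shows
that $q>t-C$. The prefix of $Z$ of length $|Z|-q$ has period $t-q<C$, and its
length exceeds $t-C\ge kC$. It contains a $k$-power of order $t-q$, contrary
to (a).\qed

Suppose that $Z[i,i+\ell)=Z[j,j+\ell)=K$, where $i<j$. We say that
$$Z'=Z[0,i)\,Z[j,|Z|)$$
is obtained from $Z$ by a {\bf splice} with {\bf core} $K$. The word $Z'$ begins
with $Z[0,i+\ell)$ and ends with $Z[j,|Z|)$, and these two parts overlap in $K$.

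\begin{lemma}\label{splice}(Splicing Lemma)
The words $Z$ and $Z'$ have the same prefix and the same suffix of length $\ell$,
and every factor of $Z'$ of length at most $\ell$ is a factor of $Z$. Suppose
that $Z$ is $\lambda$-safe, and that $K$ either has length at least $k\lambda$ or
has no period less than $\lambda$. Then $Z'$ is $\lambda$-safe.
\end{lemma}
\pf A factor of $Z'$ which lies in neither of the two parts contains $K$ and a
further letter on each side. Under either condition on $K$, such a factor is not
a $k$-power of order less than $\lambda$.\qed

Let $Z$ be a word indexed by $[a,b)$. A {\bf parse} of $Z$ is a non-empty set of
integers $P=\{c_0<\cdots<c_r\}\subseteq[a,b]$, called {\bf cuts}, such that each
$Z[c_i,c_{i+1})$ is a block, $Z[a,c_0)$ is a proper suffix of a block, and
$Z[c_r,b)$ is a proper prefix of a block. The last two words may be empty. A word
$f(v)$ has a {\bf natural parse}, given by the letters of $v$.

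If $|Z|\ge M$, the {\bf rank} of $Z$ is its number of parses. If $Z[i,j)$ has
period $t$, we say that $P$ is {\bf $t$-aligned} on $[i,j)$ when it has two cuts
in $[i,j]$ which differ by $t$. When no interval is named, we mean all of $[a,b)$.
The next lemma collects standard properties of bifix codes (compare \cite{bpr}).

\begin{lemma}\label{parse}
Let $P$ be a parse of the word $Z$, indexed by $[a,b)$.
\begin{enumerate}
\item[(a)] No other parse of $Z$ shares a cut with $P$.
\item[(b)] If $[i,j]\subseteq[a,b]$ contains a cut, as it does when $j-i\ge M$,
then the restriction $P\cap[i,j]$ is a parse of $Z[i,j)$. If parses of two
overlapping factors of a word share a cut, then their union is a parse of the
factor which they cover together.
\item[(c)] If $j-i\ge M$, then $\rk(Z)\le\rk(Z[i,j))\le M$. If the two ranks are
equal, then every parse of $Z[i,j)$ extends to $Z$.
\item[(d)] Suppose that $Z$ has period $t$ and $P$ is $t$-aligned. Then for
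$a\le z\le b-t$ we have $z\in P$ if and only if $z+t\in P$. In particular, $P$ is
$t$-aligned on every subinterval of length at least $t+M$.
\end{enumerate}
\end{lemma}
\pf By (\ref{bifix}), at most one block starts at a given cut, and if one does
then that cut is not the last. Thus each cut determines the cuts to its right, and
likewise those to its left. This proves (a).

Restrictions are parses by the definition. Given two parses sharing a cut $c$,
take the cuts up to $c$ from the one reaching further left, and the cuts from $c$
on from the one reaching further right. This gives a parse, which by (a)
restricts to both.

For (c), restriction is injective by (a), and the first cut of a parse has at most
$M$ possible positions. For (d), the sets $P\cap[a,b-t]$ and $(P\cap[a+t,b])-t$
are parses of the same word and share a cut.\qed

\section{Aligned parses}
In this section and the next we suppose that $f$ is not $k$-power free. Let $n$ be
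the least order of a $k$-power occurring in the image of a $k$-power free word.

\begin{lemma}\label{align}(Alignment Lemma)
Let $m\le t<n$, and suppose that $f(v)$ is $t$-safe. Then the natural parse of
$f(v)$ is $t$-aligned on every occurrence of a $k$-power of order $t$.
\end{lemma}
\pf Let $R$ be such an occurrence. Shortening $v$, we may suppose that the first
and last blocks of $f(v)$ overlap $R$, so that fewer than $2M$ letters of $f(v)$
lie outside $R$. Since $t<n$, the word $v$ contains a $k$-power $u^k$. Put
$q=|f(u)|$. Then $q\ge t$ and $kq<kt+2M$, so $q-t<M$.

The overlap of $f(u)^k$ with $R$ has length at least $kq-2M\ge q+t$, and hence has
period $\gcd(q,t)$. If $q>t$, this period is less than $M$, contrary to
Lemma~\ref{period}(b). Thus $q=t$. The cuts following the first and second copies
of $f(u)$ are not ends of $f(v)$. They therefore lie in $R$, and they differ by
$t$.\qed

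We next remove a period from a repetition inside a periodic word. Let $\tau$ be an
$m$-safe two-sided infinite word with period $\nu$. Let $y^k$ be a minimal
$k$-power of order $t$, where $m\le t<\nu$. Suppose that $\tau[x,x+L)$ is a factor
of $y^\Z$, with $L\ge kt-2M$. Put $\nu'=\nu-t$, and for $j\in\Z$ let
\begin{eqnarray*}
I_j&=&[x+j\nu,\ x+j\nu+L),\\
D_j&=&[x+(j-1)\nu+t,\ x+j\nu+L-t),\\
D_j'&=&D_j-jt\ =\ [x+(j-1)\nu',\ x+j\nu'+L-t).
\end{eqnarray*}
Write the word $\tau[D_j]$ on the interval $D_j'$. The two words written on
$D_j'\cap D_{j+1}'$ are the prefix and the suffix of $\tau[I_j]$ of length $L-t$,
and these are equal. We have therefore defined a two-sided infinite word $\tau'$,
which has period $\nu'$.

\begin{lemma}\label{delete}(Deletion Lemma)
The word $\tau'$ is $m$-safe. Let $P$ be a parse of $\tau[a,b)$ which is not
$\nu$-aligned. Suppose that $j_1\le j_2$, and that for $j_1\le j\le j_2$ the
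interval $I_j$ lies in $[a,b)$ and $P$ is $t$-aligned on it. Put
\begin{eqnarray*}
a'&=&\max\{a-j_1t,\ x+(j_1-1)\nu'\},\\
b'&=&\min\{b-(j_2+1)t,\ x+(j_2+1)\nu'+L-t\}.
\end{eqnarray*}
If $b'-a'\ge\nu'+M$, then $\tau'[a',b')$ has a parse which is not $\nu'$-aligned.
\end{lemma}
\pf A $k$-power of order less than $m$ in $\tau'$ cannot lie in a single $D_j'$,
so it covers some $D_j'\cap D_{j+1}'$. This interval carries a factor of $y^\Z$ of
length $L-t\ge 2t-C$, contrary to Lemma~\ref{period}(b).

For $j_1\le j\le j_2+1$, restrict $P$ to $D_j\cap[a,b)$ and move the result $jt$
places to the left. This gives a parse $P_j$ of a factor of $\tau'$. For
$j\le j_2$, the parses $P_j$ and $P_{j+1}$ agree on $D_j'\cap D_{j+1}'$, since $P$
is $t$-aligned on $I_j$. Their union $P'$ is thus a parse of $\tau'[a',b')$.

Let $c$ be the first cut of $P'$. Then $c\in P_{j_1}$ and $c+\nu'\le b'$, so
$c+\nu'$ lies in the interval parsed by $P_{j_1+1}$. If $P'$ were $\nu'$-aligned,
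we would have $c+\nu'\in P_{j_1+1}$. Then $c+j_1t$ and $c+j_1t+\nu$ would both be
cuts of $P$, a contradiction.\qed

Lemma~\ref{align} requires the absence of all shorter $k$-powers. If the parse
runs a little beyond the $k$ periods, it is enough to exclude those of order less
than $m$.

\begin{lemma}\label{slack}(Slack Lemma)
Let $\tau$ be an $m$-safe two-sided infinite word with period $\nu<n$. Every parse
of a factor of $\tau$ of length at least $k\nu+S$ is $\nu$-aligned.
\end{lemma}
\pf Call a word $W$ {\bf stable} if $3M\le|W|\le S$ and removing $M$ letters from
each end of $W$ does not change its rank.

If the lemma fails, we may suppose that $\tau[0,k\nu+S)$ has a parse which is not
$\nu$-aligned. The $M+1$ words $\tau[iM,S-iM)$, $0\le i\le M$, have non-decreasing
ranks between $1$ and $M$, so one of them is stable. Restricting the parse and
shifting indices, we arrive at the following situation:
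\begin{quote}
$\tau$ is $m$-safe with period $\nu<n$, a stable word $W$ starts at position $0$,
and $\tau[0,k\nu+|W|)$ has a parse $P$ which is not $\nu$-aligned.
\end{quote}
Choose such $\tau$, $\nu$, $W$ and $P$ with $\nu$ least.

Let $t$ be the least order of a $k$-power in $\tau$, so that $m\le t\le\nu$. The
interval $H=[M,k\nu+|W|-M)$ lies between the first and last cuts of $P$. By
Lemma~\ref{align}, $P$ is $t$-aligned on each $k$-power of order $t$ lying in $H$.

Suppose that $(k-1)t\ge\nu$. A $k$-power of order $t$ in $\tau$ then has period
$\gcd(t,\nu)$. By minimality $t$ divides $\nu$, and so $\tau$ has period $t$.
Since $H$ has length at least $kt$, the parse $P$ is $t$-aligned, and hence
$\nu$-aligned. This contradiction shows that $(k-1)t<\nu$.

As $t\ge|W|$, there is a $k$-power $\tau[x,x+kt)$ with
$$|W|-(k-1)t\le x\le\nu-t.$$
Form $\tau'$ as above, with $L=kt$. We have $[0,|W|)\subseteq D_0$, so $W$ occurs in
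$\tau'$ at $0$, and therefore at $k\nu'$. The intervals $I_1,\ldots,I_{k-2}$ lie in
$[|W|,k\nu)\subseteq H$. We apply Lemma~\ref{delete} with $a=0$, $b=k\nu+|W|$ and
the following indices.
\begin{itemize}
\item If $I_0\subseteq H$, take $j_1=0$, which gives $a'=0$. Otherwise $x<M$, and
we take $j_1=1$, which gives $a'=\max\{-t,x\}<M$.
\item If $I_{k-1}\subseteq H$, take $j_2=k-1$, which gives $b'=k\nu'+|W|$.
Otherwise $x+(k-1)\nu+kt>k\nu+|W|-M$, and we take $j_2=k-2$, which gives
$$b'=\min\{k\nu'+|W|+t,\ x+(k-1)\nu\}>k\nu'+|W|-M.$$
\end{itemize}
In all cases $\tau'[M,k\nu'+|W|-M)$ has a parse which is not $\nu'$-aligned. Since
$W$ is stable, Lemma~\ref{parse}(b,c) extends this parse at both ends to a parse of
$\tau'[0,k\nu'+|W|)$. By Lemma~\ref{parse}(d) the extension is not $\nu'$-aligned
either. This contradicts the choice of $\nu$.\qed

\section{Templates and instances}\label{templates}
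Let $g\ge M$ be an integer, put
$$h=g+E,\qquad m=(k+1)h,$$
and suppose that $n\ge m$. Choose a $k$-power free word $w$ such that
$$f(w)=pU_0^ks,\qquad |U_0|=n,$$
and such that the first and last blocks of $f(w)$ overlap $U_0^k$. Thus
$|p|,|s|<M$, and $f(w)$ is $n$-safe by the definition of $n$. Index $f(w)$ so that
$U_0^k$ occupies $[0,kn)$, and let $P_0$ be its natural parse. The argument for the
following lemma is classical; see \cite{keranen,leconte}.

\begin{lemma}\label{unaligned}
The parse $P_0$ is not $n$-aligned on $[0,kn)$.
\end{lemma}
\pf Suppose that it is. If $0$ is a cut, then so are $n,\ldots,kn$, and $w$ is a
$k$-power because $f$ is injective. Hence none of these is a cut, and we can write
$$U_0=U_1f(v)U_2,\qquad w=a'(va)^{k-1}va'',$$
where $a,a',a''$ are letters with $f(a)=U_2U_1$, $f(a')=pU_1$ and $f(a'')=U_2s$. As
$w$ is $k$-power free, $a'\ne a$ and $a''\ne a$. The word $a'a^{k-1}a''$ is
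therefore $k$-power free. Its image is $p(U_1U_2)^ks$, so $n\le M$, a
contradiction.\qed

We now stack the $k$ copies of $U_0$, together with their cuts. Let
$\Gamma=\Delta\times\{0,1\}^k$. Let $X_0\in\Gamma^n$ be the word whose letter in
position $z$ consists of the letter of $U_0$ in that position and bits
$e_0,\ldots,e_{k-1}$, where $e_j=1$ exactly when $z+jn\in P_0$.

For any $X\in\Gamma^\nu$, let $\overline X\in\Delta^\nu$ be obtained by dropping the
bits, and put
$$T(X)=p\,\overline X^{\,k}s,$$
indexed so that $\overline X^{\,k}$ occupies $[0,k\nu)$. Let $P(X)$ consist of $-|p|$,
$k\nu+|s|$, and those $z+j\nu$ for which $e_j=1$ in position $z$ of $X$. Thus
$T(X_0)=f(w)$ and $P(X_0)=P_0$.

The {\bf template} of $w$ consists of $p$, $s$, the prefix and suffix of $X_0$ of
length $m$, and the set of factors of $X_0$ of length $m$. A word $X\in\Gamma^*$ of
length at least $m$ is an {\bf instance} of the template if
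\begin{itemize}
\item $X$ has the same prefix and the same suffix of length $m$ as $X_0$,
\item every factor of $X$ of length $m$ is a factor of $X_0$, and
\item $T(X)$ is $m$-safe.
\end{itemize}
In particular, $X_0$ is an instance.

\begin{lemma}\label{instance}
Let $X$ be an instance of length $\nu$.
\begin{enumerate}
\item[(a)] $T(X)$ is an image under $f$, with natural parse $P(X)$. This parse is not
$\nu$-aligned on $[0,k\nu)$.
\item[(b)] Let $X'$ be obtained from $X$ by a splice with core $K$, where $|K|\ge m$.
If $|K|\ge km$, or if $\overline K$ has no period less than $m$, then $X'$ is an
instance.
\end{enumerate}
\end{lemma}
\pf Underline the letters of $T(X)$ whose positions are in $P(X)$, and do the same
for $X_0$. The two underlined words have the same prefix and suffix of length $m$,
and each factor of length $m$ of the first occurs in the second. Since $m>M$, it
follows that $P(X)$ divides $T(X)$ into blocks. There is a cut $c$ of $P_0$ in
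$[0,M)$, and $c+n\notin P_0$ by Lemma~\ref{unaligned}. Hence $c\in P(X)$ and
$c+\nu\notin P(X)$, and (a) follows from Lemma~\ref{parse}(d).

For (b), apply Lemma~\ref{splice} to $X$, and also to the $k$ successive splices with
core $\overline K$ which turn $T(X)$ into $T(X')$.\qed

Let $\rho$ and $\rho'$ be the ranks of the prefix and the suffix of $U_0$ of length
$g$. A word of $\Delta^h$ is a {\bf left marker} if its rank is less than $\rho$, and
a {\bf right marker} if its rank is less than $\rho'$. We show that an instance
shorter than $X_0$ either can be spliced further or has markers in special positions.

\begin{lemma}\label{obstruction}(Obstruction Lemma)
Let $X$ be an instance of length $\nu<n$, and put $U=\overline X$ and $\tau=U^\Z$.
There is a minimal $k$-power $y^k$ of order $t$, with $m\le t<\nu$ and $2t<\nu+2M$,
for which one of the following holds.
\begin{enumerate}
\item[(i)] Both $\tau[t-E,t+g)$ and $\tau[2t-E,2t+g)$ are left markers.
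\item[(ii)] $\tau[\nu-t-g,\nu-t+E)$ is a right marker.
\item[(iii)] Some factor $X[a,b)$ of length at least $kt-C$ has period $t$, and
$$y^k=c\,U[a,b)\,c',\qquad |c|,|c'|<S.$$
If $c\ne\epsilon$, then $a=0$ and $c$ is a suffix of $p$ or of $U$. If
$c'\ne\epsilon$, then $b=\nu$ and $c'$ is a prefix of $s$ or of $U$.
\end{enumerate}
\end{lemma}
\pf Write $P=P(X)$. Choose an occurrence in $T(X)$ of a $k$-power $y^k$ of least order
$t$, and let $R$ be the interval which it occupies. Then $m\le t\le\nu$. By
Lemma~\ref{align}, $P$ is $t$-aligned on every $k$-power of order $t$ in $T(X)$. Hence
$t<\nu$, by Lemma~\ref{instance}(a). Both $\tau$ and $y^\Z$ are $m$-safe, by
Lemma~\ref{period}(a).

Let $I=R\cap[0,k\nu)$, and let $L>kt-2M$ be its length. If $L\ge\nu+t$, then $\tau[I]$
has period $\gcd(t,\nu)$, which equals $t$ by Lemma~\ref{period}(b). In that case
$\tau$ has period $t$, and on $[0,k\nu)$ the parse $P$ is $t$-aligned and hence
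$\nu$-aligned. This is false, so $L<\nu+t$. In particular $2t<\nu+2M$.

Suppose that (i) and (ii) both fail.

\medskip\noindent{\bf Claim.} {\it Let $J\subseteq[0,k\nu)$ be an interval of length at
least $kt-C$ which begins or ends at a multiple of $\nu$. If $\tau[J]$ is a factor of
$y^\Z$, then $P$ is $t$-aligned on $J$.}\medskip

Suppose that $J$ begins at a multiple of $\nu$. Then $\tau[0,|J|)$ has period $t$, and
$|J|\ge 2t+g$. The two words in (i) are therefore both equal to $VU[0,g)$, where
$V=\tau[t-E,t)$. This word is not a left marker, so it has the same rank $\rho$ as
$U[0,g)$. By Lemma~\ref{parse}(b,c), the restriction of $P$ to $J$ extends to a parse of
$V\tau[J]$. This is a factor of $y^\Z$ of length at least $kt-C+E=kt+S$, so the extended
parse is $t$-aligned by Lemma~\ref{slack}. Hence $P$ is $t$-aligned on $J$. If $J$ ends
at a multiple of $\nu$, we extend to the right in the same way, using the failure of
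(ii). This proves the Claim.

It follows that $P$ is $t$-aligned on each translate $I+j\nu$ lying in $[0,k\nu)$.
Indeed, if $I=R$ then the translate carries a $k$-power of order $t$, and otherwise the
Claim applies.

We show next that every multiple of $\nu$ in $I$ is at distance less than $S$ from an end
of $I$. Suppose not. Number the translates of $I$ as $I_j=[x+j\nu,x+j\nu+L)$, with
$-\nu\le x<0$. Since $L<2\nu$, one of $I_0$ and $I_{-1}$ extends at least $S$ to each side
of $0$. Apply Lemma~\ref{delete} to the restriction of $P$ to $[0,k\nu)$, with $j_1=1$.
\begin{itemize}
\item If $x+L\le\nu$, take $j_2=k-1$. Then
$$b'-a'=k\nu'+\min\{t,-x\}+\min\{t,x+L\}-t.$$
Here $-x$ and $x+L$ are both at least $S$. Their sum is $L\ge2t$, so one of them is at
least $t$.
\item If $x+L>\nu$, take $j_2=k-2$. Then
$$b'-a'=k\nu'+\min\{t,-x\}+\min\{t,x+L-\nu\}.$$
Here both minima are positive, and one of them is at least $S$.
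\end{itemize}
In either case $b'-a'\ge k\nu'+S$, and the resulting parse contradicts Lemma~\ref{slack}.

Thus for some $j$ the intersection of $I$ with $[j\nu,(j+1)\nu)$ omits fewer than $S$
positions at each end of $I$. Write this intersection as $[a,b)+j\nu$. Its length is at
least $L-2S\ge kt-C$, and the words $c,c'$ by which $R$ extends beyond it are as described
in (iii). The parse $P$ is $t$-aligned on each of the $k$ intervals $[a,b)+i\nu$,
$0\le i<k$. This follows from Lemma~\ref{align} if $c=c'=\epsilon$, and from the Claim
otherwise. By Lemma~\ref{parse}(d), all $k$ rows of bits in $X[a,b)$ have period $t$, and
(iii) holds.\qed

\section{Decidability}\label{decidability}
\subsection{Main Theorem}
Put
$$F(\lambda)=(2^k|\Delta|)^{k\lambda}+k\lambda.$$
A word over $\Gamma$ of length $F(\lambda)$ has two equal factors of length $k\lambda$ in
different positions. For $g\ge M$, let $h=g+E$ and $m=(k+1)h$ as before, and define
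$$m_1=F(m)+3h,\qquad \Phi(g)=2\bigl(F(m_1)+F(m)+h\bigr).$$
Finally, let $g_0=M$, $g_{i+1}=\Phi(g_i)$ and $N=g_{2M}$. The number $N$ is computable from
$k$, $M$ and $|\Delta|$. A morphism which erases every letter is trivially $k$-power free,
so we take $M\ge1$.

\begin{theorem}\label{main}
Let $k\ge3$, and let $f:\Sigma^*\to\Delta^*$ be any morphism with
$M=\max_{a\in\Sigma}|f(a)|\ge1$. Then $f$ is $k$-power free if and only if $f(w)$ is
$k$-power free for every $k$-power free word $w$ of length at most $kN$. Hence, given $f$
and $k$, it is decidable whether $f$ is $k$-power free.
\end{theorem}
\pf Suppose that $f$ is not $k$-power free. We must find a counterexample of length at most
$kN$. If $f(b)=\epsilon$, choose $a$ with $f(a)\ne\epsilon$; then $a^{k-1}ba$ is a
counterexample. If (\ref{nonerasing}) holds but (\ref{bifix}) fails for the letters $a,b$,
then $a^{k-1}b$ or $ba^{k-1}$ is one. We may therefore assume (\ref{nonerasing}) and
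(\ref{bifix}). A $k$-power of order $n$ overlaps at most $kn$ blocks, so it is enough to
prove that $n<N$. Suppose that $n\ge N$, and choose $w$ and $U_0$ as in
Section~\ref{templates}.

\medskip\noindent{\bf Choice of scale.}
The ranks of the prefix and of the suffix of $U_0$ of length $g_i$ are non-increasing in
$i$, and they lie between $1$ and $M$. For some $i<2M$, therefore, neither rank changes
between $g_i$ and $g_{i+1}$. Fix $g=g_i$ and $G=\Phi(g)\le n$. This fixes $h$, $m$, $m_1$,
the template and the markers. By Lemma~\ref{parse}(c), the prefix of $U_0$ of length $G$
contains no left marker, and the suffix of length $G$ contains no right marker.

Reversing $w$ and all the blocks exchanges left and right. If only one kind of marker occurs
in $U_0$, we arrange that it is the left kind. If both occur, we arrange that
$\rho\le\rho'$. Thus:
\begin{equation}\label{orient}
\begin{array}{l}
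\mbox{if $U_0$ contains a right marker, then it contains a left marker,}\\
\mbox{and every left marker is a right marker.}
\end{array}
\end{equation}
Since $h\le m$, any marker occurring in $\overline X$, for an instance $X$, occurs in $U_0$.

\medskip\noindent{\bf Choice of an instance.}
Let $B$ be the shortest suffix of $X_0$ such that $\overline B$ contains a right marker. For
an instance $X$, let $A(X)$ be the shortest prefix of $X$ such that $\overline{A(X)}$
contains a left marker. In each case we take the empty word if there is no such marker. Each
of $A(X_0)$ and $B$ is either empty or longer than $G$. Let $u$ be the suffix of $U_0$ of
length $S$. Call an instance $X$ {\bf admissible} if
\begin{enumerate}
\item[(A1)] $X$ ends with $B$, and
\item[(A2)] in the case that $U_0$ contains a left marker, $|A(X)|\ge m_1$ and both
$p\overline{A(X)}$ and $u\overline{A(X)}$ are $m_1$-safe.
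\end{enumerate}
The instance $X_0$ is admissible, as $f(w)$ is $n$-safe. Let $X$ be a shortest admissible
instance, and write
$$\nu=|X|,\quad U=\overline X,\quad A=A(X),\quad \alpha=|A|,\quad \beta=\nu-|B|.$$
By (\ref{orient}) and the definition of $B$,
\begin{equation}\label{last}
\mbox{no marker of either kind starts in $U$ at a position greater than $\beta$.}
\end{equation}
In particular $\alpha-h\le\beta$. In the same way, $|A(X_0)|-h\le n-|B|$.

Call a splice of $X$ {\bf initial} if both occurrences of its core $K$ lie in $A$, if
$|K|\ge m_1$, and if $\overline K$ has length at least $km_1$ or has no period less than
$m_1$. An initial splice would produce an admissible instance $X'$. Indeed, $X'$ is an
instance by Lemma~\ref{instance}(b). It ends with $B$, because the second occurrence of $K$
starts at or before $\alpha-h\le\beta$. Let $A'$ be the result of the splice on $A$. Since
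$|K|\ge h$, the word $\overline{A'}$ has a left marker at its end and nowhere else, so
$A(X')=A'$. Condition (A2) now follows from Lemma~\ref{splice}.

Hence $X$ has no initial splice. Nor can it have a splice with a core of length $km$ whose
two occurrences lie in $[\alpha,\beta)$, for this would leave $A$ and $B$ intact. It follows
that
\begin{equation}\label{short}
\alpha<F(m_1),\qquad \beta<\alpha+F(m).
\end{equation}
If $U_0$ contains a left marker, then $\beta<G-h<n-|B|$, so that $\nu<n$. If it does not,
then $A=B=\epsilon$ and $\nu<F(m)<n$. Thus Lemma~\ref{obstruction} applies to $X$. We rule
out its three alternatives in turn, noting that $\nu>2t-2M\ge t+g$ and that $t\ge E$.

\medskip\noindent{\bf Alternative (i).}
The marker starting at $t-E$ lies in $U$. Hence $\alpha\ge m_1$ and
$\alpha-h\le t-E\le\beta$. By (\ref{short}),
$$2t-E\ \ge\ 2(\alpha-h)\ \ge\ \alpha+F(m)+h\ >\ \beta+h.$$
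If $B=\epsilon$, then $\beta=\nu$, and this contradicts $2t<\nu+2M$. If $B\ne\epsilon$, then
$$2t+g\le 2(\beta+E)+g<G<\nu.$$
The marker starting at $2t-E$ then also lies in $U$, contrary to (\ref{last}).

\medskip\noindent{\bf Alternative (ii).}
This right marker lies in $U$, so $B\ne\epsilon$ and $\nu>G$. By (\ref{last}) we have
$\nu-t-g\le\beta$. Since $\nu-t>\nu/2-M$, this gives $\nu<2(\beta+g+M)<G$, a contradiction.

\medskip\noindent{\bf Alternative (iii).}
Here $b-a\ge3t-C\ge2t+h$. Splice $X$ with the core
$$K=X[a,b-t)=X[a+t,b).$$
We have $|K|\ge2t-C\ge t$, and $\overline K$ has no period less than $t$, by
Lemma~\ref{period}(b). The result $X'$ is therefore an instance. It begins with $X[0,b-t)$
and ends with $X[a+t,\nu)$.

We check (A1) for $X'$. We may suppose that $B\ne\epsilon$. If $a>\beta$, then $c=\epsilon$,
and $y^k$ is a factor of $\overline Bs$ or of $\overline B\,U_0[0,S)$. Both words occur in
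$f(w)$, which is impossible since $t<n$. If $a\le\beta<a+t$, then the right marker starting
at $\beta$ is repeated at $\beta+t$ inside $U[a,b)$, contrary to (\ref{last}). Hence
$\beta\ge a+t$, and $X'$ ends with $B$.

We check (A2) for $X'$. We may suppose that $A\ne\epsilon$. If $b<\alpha$, then
$c'=\epsilon$, and $y^k$ is a factor of $p\overline A$ or of $u\overline A$. This forces
$t\ge m_1$, so that our splice is initial, which we have excluded. If $b-t<\alpha\le b$, then
the left marker ending at $\alpha$ also occurs $t$ places earlier inside $U[a,b)$, contrary
to the definition of $A$. Hence $\alpha\le b-t$, and $A(X')=A$.

Thus $X'$ is admissible and shorter than $X$. All three alternatives are impossible, and so
$n<N$.\qed

With the known case $k=2$ \cite{crochemore}, this settles the problem of the Introduction
for every $k$.

\section{Example}
For squares, the length of the words to be tested can be bounded in terms of the lengths of
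the blocks alone \cite{crochemore}. For $k\ge3$ the size of an alphabet must enter as well.
Let $r>1$ be prime to $k$, let $\Sigma=\Delta=\Z/r\Z$, and define
$$f(i)=(ki)(ki+1)\cdots(ki+k-1).$$
Here $M=k$. The word $w=01\cdots(r-1)$ is $k$-power free, and $f(w)=w^k$. The cuts of the
natural parse are the multiples of $k$, so this parse is not $r$-aligned.

There is no shorter counterexample. Suppose that $v$ is $k$-power free and that $y^k$ occurs
in $f(v)$. Call a place between two adjacent letters a break if the second letter is not the
successor of the first. Every break is a cut. If $y^k$ contains a break, then it contains two
at distance $|y|$, so $k$ divides $|y|$. Now take every $k$th letter of $y^k$. These letters
have the same position in consecutive blocks, and each determines its block. They therefore
give a $k$-power in $v$, which is impossible. Hence $y^k$ has no break, $r$ divides $|y|$,
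and $|v|\ge r$.

\section{Future work}
Our bound $N$ is a tower of exponentials whose height is linear in $M$, so the algorithm is
not a practical one. The tower arises from the search for a scale at which the two ranks do
not change. It would be interesting to know whether a single exponential suffices, and to
determine the complexity of the problem. One may also ask for an analogue of
Theorem~\ref{main} for fractional powers. Exponents between $2$ and $3$ would need a new
idea, since Lemma~\ref{period}(b) relies on nearly two periods being left after one has been
removed.

\end{document}
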